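\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\ret}{\kw{ret}\,}
\newcommand{\fun}[1]{\kw{fun}\;#1\mapsto}
\newcommand{\unit}{\kw{unit}}
\newcommand{\bool}{\kw{bool}}
\newcommand{\nat}{\kw{nat}}
\newcommand{\op}{\mathit{op}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Leq}{\LL_{\mathrm{eq}}}
\newcommand{\Lpred}{\LL_{\mathrm{pred}}}
\newcommand{\Lfull}{\LL_{\mathrm{full}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\conv}{\longrightarrow}

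\begin{document}
\title{Full Abstraction for Local Algebraic Effect Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the calculus of local effect theories, a computation type lists equations that its handlers must respect. Lukšič and Pretnar proved that terms related by their denotational semantics are contextually equivalent. The converse fails, even when there are no equations.

We define a strictly coarser relation between terms from the same denotations, and prove it sound at all types and for every sound logic. Under a condition on the theories, it coincides with contextual equivalence at types of arbitrary order in which handlers occur only as results. For equations between finitary operations, the condition concerns a single first-order type and is both necessary and sufficient. The result covers non-determinism, unordered generators and state.
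\end{abstract}

\noindent
An algebraic effect is given by operations and equations, and a handler gives the operations a meaning~\cite{PP}. In the calculus of Lukšič and Pretnar~\cite{LP}, the equations are part of the computation type, and a handler is accepted only if a reasoning logic certifies that it respects them. Their main result~\cite[Theorem~5.6]{LP} states that, for any sound logic, terms whose denotations are related by a partial equivalence relation~$\sim$ are contextually equivalent. Later work has extended the calculus~\cite{Luksic} and proved an equational theory for it complete with respect to a class of categorical models~\cite{Kura}. As far as we know, no denotational semantics has been shown to capture its contextual equivalence.

We weaken the hypothesis of that theorem and, for a large class of types, prove the converse. Section~\ref{sec:overview} explains the ideas, and the development is organized as follows:
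\begin{itemize}
\item Section~\ref{sec:language} recalls the calculus and its semantics.
\item Section~\ref{sec:sound} replaces $\sim$ by a relation $\approx$ that compares functions only on continuous arguments. We prove that $\approx$ is sound at all types and relates strictly more terms (Theorem~\ref{thm:sound}). The same argument gives a context lemma for all types.
\item Section~\ref{sec:full} proves full abstraction (Theorem~\ref{thm:full}) and determines exactly which finitary theories admit it.
\item Section~\ref{sec:examples} verifies the conditions for common theories, and shows that neither the restriction on theories nor the one on handler types can be dropped.
\end{itemize}
Section~\ref{sec:conclusion} compares the results with earlier work and lists what remains open.

\section{Overview}\label{sec:overview}

\subsection{Observing functions}

The calculus has no recursion, but it is far from finite. Computations that call a single operation $\mathit{tick}$ represent natural numbers, and handlers iterate over them at any type. The semantics of~\cite{LP} compares two functions on all set-theoretic arguments, including those that inspect infinitely many values of their input. A context can never supply such an argument, yet a program can recognize one (Example~\ref{ex:strict}). So $\sim$ distinguishes programs that no context does.

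We therefore equip each type with a notion of convergence and keep only the continuous elements. To see that this is enough, we construct programs $\pi_n$ with finitely many possible results such that $\pi_n x$ converges to $x$. A difference visible at a continuous argument $x$ is then visible at some $\pi_n x$, which a context can supply.

\subsection{Observing effect theories}

Without equations, $\pi_n$ can cut a tree of operation calls at depth $n$. With equations, this program is ill-typed. For example, write $\oplus$ for the binary choice given by $\mathit{choose}:\unit\to\bool$ and consider
\[
z_1\oplus z_2\sim z_2\oplus z_1\ \ (\textsc{comm}),\quad
z\oplus z\sim z\ \ (\textsc{idem}),\quad
z_1\oplus(z_2\oplus z_3)\sim(z_1\oplus z_2)\oplus z_3\ \ (\textsc{assoc}).
\]
Under either of the last two equations, the depth of a call is not well defined. Worse, there is a consistent theory under which programs can observe nothing about a computation (Example~\ref{ex:cl}).

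We show that this obstacle appears at one first-order type if it appears at all. Call a theory $\E$ of finitary operations $\Sigma_\E$ \emph{separated} if programs can distinguish any two computations of type $\nat!\Sigma_\E/\E$ that the equations do not identify. Separation suffices to construct $\pi_n$ at all orders, even if the signature contains further, higher-order operations. It holds, for instance, for each of the eight subsets of the equations above, in the predicate logic of~\cite{LP}.

\section{Language}\label{sec:language}

\subsection{Syntax and logics}

We use the calculus of~\cite{LP} unchanged:
\[
\begin{array}{rcl}
v&::=&x\mid()\mid\kw{true}\mid\kw{false}\mid\fun{x}c\mid
 \kw{handler}\,(\ret x\mapsto c_r;\ \{\op(x;k)\mapsto c_\op\}_\op)\\
c&::=&\kw{if}\;v\;\kw{then}\;c_1\;\kw{else}\;c_2\mid v_1\,v_2\mid\ret v\mid\op(v;y.c)\\
 &\mid&\kw{do}\;x\leftarrow c_1\;\kw{in}\;c_2\mid\kw{with}\;v\;\kw{handle}\;c\\
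A,B&::=&\unit\mid\bool\mid A\to C\mid C\Rightarrow D\\
C,D&::=&A!\Sigma/\E\\
T&::=&z\,v\mid\kw{if}\;v\;\kw{then}\;T_1\;\kw{else}\;T_2\mid\op(v;y.T)
\end{array}
\]
A signature $\Sigma$ is a finite set of operations $\op:A_\op\to B_\op$. A theory $\E$ is a finite set of equations $T_1\sim T_2$ between templates, in typed value variables $x$ and template variables $z:B\to\ast$. We let $X,Y$ range over types and $M$ over terms of either sort, and abbreviate the \emph{pure} type $A!\emptyset/\emptyset$ to $A!$.

Evaluation is call-by-value and handlers are deep. Both parts of a sequencing have the same signature and theory. A handler has type $A!\Sigma/\E\Rightarrow D$ if $c_r:D$ given $x:A$, if for each $\op\in\Sigma$ we have $c_\op:D$ given $x:A_\op$ and $k:B_\op\to D$, and if the logic $\LL$ accepts that the operation clauses $h$ respect $\E$.

In the equational logic $\Leq$, this requires deriving $T_1^h\equiv T_2^h$ for each equation. Here $T^h$ replaces each $z$ by a fresh variable $f:B\to D$, and each call $\op(v;y.T')$ by $c_\op[v/x,(\fun{y}T'^h)/k]$. Derivations use congruence, the $\beta\eta$-laws (including those of $\unit$ and $\bool$), and instances of the equations listed in types. The logic $\Lpred$ adds first-order reasoning and induction over computations. The logic $\Lfull$ accepts all semantically correct clauses. We say that $\LL$ \emph{extends} $\Leq$ or $\Lpred$ if it accepts every handler whose obligations follow by the respective rules. In particular, $\Lfull$ extends both.

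Terms carry their types, and logics are closed under weakening and substitution. Terms $\Gamma\vdash M,M':X$ are \emph{contextually equivalent}, written $M\cong M'$, if they give the same result in every context that turns all terms of type $X$ in $\Gamma$ into closed computations of type $\bool!$. A context may have several holes, including holes inside handler clauses.

\subsection{Denotation of types and terms}

In~\cite{LP}, function and handler types denote sets of all functions, and $A!\Sigma/\E$ denotes the set of well-founded $\Sigma$-trees with leaves in $\sem A$. Each $\sem X$ carries a partial equivalence relation (PER) $\sim$. It is equality at $\unit$ and $\bool$, and it relates functions that send related arguments to related results. On trees it is the least PER that relates (i)~leaves with related values, (ii)~calls of an operation with related parameters and continuations, and (iii)~the two sides of an equation of $\E$ under related instantiations. A logic is \emph{sound} if the clauses it accepts satisfy the equations up to $\sim$ in all related environments.

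We use the following results, numbered as in the arXiv version of~\cite{LP}.
\begin{itemize}
\item \emph{Adequacy} (Proposition~4.1, Lemma~4.2). Reduction preserves types and denotations, and a closed $c:\bool!$ reduces to $\ret\kw{true}$ or $\ret\kw{false}$ according to its denotation.
\item \emph{Invariance} (Proposition~5.5). If $\LL$ is sound and $\eta\sim\eta'$, then $\sem M\eta\sim\sem M\eta'$.
\item The logics $\Leq$, $\Lpred$ and $\Lfull$ are sound (Section~5.4).
\end{itemize}
From now on, $\LL$ is a sound logic. Let $|X|$ be the set of $\sim$-classes of self-related elements of $\sem X$. By invariance, a term gives a map $|M|:|\Gamma|\to|X|$. Theorem~5.6 of~\cite{LP} then reads: \emph{if $|M|=|M'|$, then $M\cong M'$}.

\begin{lemma}\label{lem:quotient}
The sets $|A\to C|$ and $|C\Rightarrow D|$ consist of all functions $|A|\to|C|$ and $|C|\to|D|$. The set $|A!\Sigma/\E|$ is the free model of $\E$ on $|A|$, and is generated by the constructors $\ret a$ and $\op(a,k)$. A handler denotes, in an environment $\eta$, the map $h$ with
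\[
h(\ret a)=|c_r|(\eta,a),\qquad h(\op(a,k))=|c_\op|(\eta,a,h\circ k).
\]
Sequencing with $c_2$ is the homomorphism extending $a\mapsto|c_2|(\eta,a)$.
\end{lemma}
\begin{proof}
Every $|X|$ is non-empty, so a function on classes lifts to a self-related function by choosing representatives. Two lifts are related exactly when they induce the same function.

The constructors are well defined by (i) and (ii), and satisfy $\E$ by (iii). Induction on the generation of $\sim$, with an inner induction on templates in case (iii), shows that the classes of related trees are generated by the constructors. Given a model of $\E$ and a map from $|A|$ into it, evaluate trees in the model, using fixed representatives for $|B_\op|$ and an arbitrary result at labels that are not self-related. The same induction shows that related trees have equal values, which gives freeness. The last two claims are the semantic clauses of~\cite{LP}, read on classes.
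\end{proof}

\subsection{Definable maps}

Put $\hat A=A$ and $\hat C=\unit\to C$. We identify $|\hat X|$ with $|X|$, and $|A!|$ with $|A|$.

\begin{definition}
A map $|X_1|\times\dots\times|X_m|\to|Y|$ is \emph{definable} if it is denoted by a computation $x_1:\hat X_1,\dots,x_m:\hat X_m\vdash p:\hat Y!$. For $m=0$ we speak of a definable element. A \emph{test} is a definable map $|X|\to|\bool|$. We write $x\asymp y$ if all tests agree on $x$ and $y$.
\end{definition}

Every $|M|$ is definable. Definable maps compose by sequencing, so unary ones preserve $\asymp$. Let
\[
\nat=\unit\to\unit!\{\mathit{tick}:\unit\to\unit\}/\emptyset,\qquad\text{so that }|\nat|=\N.
\]
We call $\pi:|X|\to|Y|$ \emph{finite} if $\pi x=y_{p(x)}$ for a definable $p:|X|\to\N$ with finite range and definable elements $y_j$. A clause \emph{forwards} $\op$ if it is $\op(x;k)\mapsto\op(x;y.k\,y)$.

\begin{lemma}\label{lem:programs}
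Suppose that $\LL$ extends $\Leq$.
\begin{enumerate}
\item Definable maps are closed under abstraction and can be used as bodies of handler clauses.
\item A handler is accepted if its theory is empty, or if its target has the same theory and it forwards all operations called by the templates of that theory.
\item For every $X$, some value type denotes $\N\times|X|$, with definable pairing and projections. Primitive recursive functions and finite maps are definable.
\end{enumerate}
\end{lemma}
\begin{proof}
A pure computation $p$ can be run inside a computation of any type by
\[
\kw{let}\;x=p\;\kw{in}\;c\quad:=\quad\kw{with}\;\kw{handler}\,(\ret x\mapsto c;\emptyset)\;\kw{handle}\;p.
\]
This gives (1). In (2), each obligation $\beta$-reduces to an instance of an equation of the target. For (3), handlers of $\mathit{tick}$ provide iteration and a test for zero. Represent $(j,x)$ by the thunk of type $\unit\to\hat X!\{\mathit{tick}\}/\emptyset$ that ticks $j$ times and returns $x$. Pairing is an iteration, and both projections are handlers. Iteration on pairs gives primitive recursion, and a finite map is a finite case distinction on $p(x)$.
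\end{proof}

\section{Continuity and soundness}\label{sec:sound}

\subsection{Convergence}

We adapt the limit-space description of continuous functionals~\cite{Scarpellini} to free models. By induction on $X$, define a relation $x_n\conv x$ between sequences and elements of $|X|$:
\begin{itemize}
\item At $\unit$ and $\bool$, it holds if $x_n=x$ for almost all $n$.
\item At function and handler types, $f_n\conv f$ holds if $x_n\conv x$ implies both $f_nx_n\conv fx$ and $fx_n\conv fx$.
\item At $A!\Sigma/\E$, it is the least relation that is closed under changing finitely many members of a sequence and under the rules
\[
\frac{a_n\conv a}{\ret a_n\conv\ret a}\qquad\qquad
\frac{a_n\conv a\qquad k_n\conv k}{\op(a_n,k_n)\conv\op(a,k)}
\]
The premise on $k_n$ is read as in the previous item, and is monotone in the relation being defined.
\end{itemize}
An element $x$ is \emph{continuous} if the constant sequence $x$ converges to $x$. Environments converge componentwise. Limits need not be unique.

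\begin{lemma}\label{lem:continuity}
At every type, limits are continuous, and convergence is unaffected by changing finitely many members of a sequence. Definable maps preserve convergence.
\end{lemma}
\begin{proof}
The first two claims follow by induction on types, with an inner induction on the rules at computation types. At function and handler types, continuity of the limit is the second half of the definition. Hence our identifications of $|\hat X|$ with $|X|$ and of $|A!|$ with $|A|$ respect convergence. It remains to prove, by induction on $M$, that $\eta_n\conv\eta$ implies $|M|\eta_n\conv|M|\eta$.

Variables, constants, $\kw{ret}$, application and handling are immediate. The guard of a conditional is eventually constant. For an abstraction, and for the continuation of an operation call, apply the induction hypothesis to $(\eta_n,a_n)$ and to $(\eta,a_n)$.

Let $h_\eta$ be the denotation of a handler. We show by induction on $t_n\conv t$ that $h_{\eta_n}t_n\conv h_\eta t$ for \emph{all} $\eta_n\conv\eta$. Since this includes the constant sequence $\eta$, it gives $h_{\eta_n}\conv h_\eta$. Finite changes are harmless, and the rule for $\kw{ret}$ uses the outer hypothesis for $c_r$. In the rule for $\op$, the inner hypothesis, applied to $\eta_n$ and to the constant sequence $\eta$, gives $h_{\eta_n}\circ k_n\conv h_\eta\circ k$. We conclude by the outer hypothesis for $c_\op$. Sequencing is treated in the same way, with the rule for $\op$ in place of $c_\op$.
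\end{proof}

\subsection{Relations}

We need the following construction twice, so we give it with a parameter. A \emph{frame} is a family of PERs $\doteq$ on the sets $|X|$ that is equality at $\unit$ and $\bool$ and is preserved by all definable maps, including nullary ones. There are two frames of interest.
\begin{itemize}
\item In the \emph{continuous frame}, $x\doteq y$ means that $x=y$ and $x$ is continuous. It is a frame by Lemma~\ref{lem:continuity}.
\item In the \emph{definable frame}, $x\doteq y$ means that $x$ and $y$ are definable and $x\asymp y$. To see that a definable map preserves it, change one argument at a time.
\end{itemize}

\begin{definition}\label{def:approx}
Given a frame, let $\approx$ be equality at $\unit$ and $\bool$. At function and handler types, let $f\approx g$ if $f\doteq f$, $g\doteq g$, and $x\approx y$ implies $fx\approx gy$. At computation types, let $\approx$ be the least PER closed under
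\[
\frac{a\approx a'}{\ret a\approx\ret a'}\qquad
\frac{a\approx a'\qquad k\approx k'}{\op(a,k)\approx\op(a',k')}\qquad
\frac{t\approx t\qquad t\doteq t'}{t\approx t'}
\]
For terms, $M\approx M'$ means that $\eta\approx\eta'$ implies $|M|\eta\approx|M'|\eta'$.
\end{definition}

Since application and the constructors are definable, induction on types shows that $\approx$ is a PER and that
\begin{equation}\label{eq:frame}
x\approx y\ \text{ implies }\ x\doteq x,\qquad\qquad x\approx y\doteq z\ \text{ implies }\ x\approx z.
\end{equation}

\begin{proposition}\label{prop:compatible}
For any frame, every well-typed term satisfies $M\approx M$, and $M\approx M'$ implies $M\cong M'$.
\end{proposition}
\begin{proof}
We show that two well-typed terms are related if they are formed by the same typing rule from related subterms. Take $\eta\approx\eta'$. By~\eqref{eq:frame}, anything denoted by a term in either environment lies in the domain of $\doteq$, which discharges the side condition on functions. All cases other than handlers and sequencing are then immediate.

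Let $h,h'$ be the denotations of the two handlers in $\eta,\eta'$. Their corresponding clauses send related arguments to related results. As $\approx$ is a PER, so does each clause when compared with itself. Let $S$ consist of the pairs $t\approx t'$ such that $gt\approx g't'$ for all $g,g'\in\{h,h'\}$. This is a PER, and we check that it is closed under the three rules.
\begin{enumerate}
\item For $\kw{ret}$, use the return clauses.
\item For $\op$, the premises give $k\doteq k$, $k'\doteq k'$, and $(kb,k'b')\in S$ whenever $b\approx b'$. The composites $g\circ k$ and $g'\circ k'$ are obtained by definable maps from $k,k'$ and the environments, so they lie in the domain of $\doteq$. Hence $g\circ k\approx g'\circ k'$, and we use the clauses for $\op$.
\item If $(t,t)\in S$ and $t\doteq t'$, then $gt\approx g't\doteq g't'$, and we use~\eqref{eq:frame}.
\end{enumerate}
Thus $S$ contains $\approx$, and $h\approx h'$. The argument for sequencing is the same, with the rule for $\op$ in place of the clauses.

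Induction on terms now gives $M\approx M$. If $M\approx M'$, induction on a context shows that its two instances are related. At $\bool!$ the relation $\approx$ is equality, so adequacy gives $M\cong M'$.
\end{proof}

\begin{corollary}[Context lemma]\label{cor:context}
At all types, $M\cong M'$ holds if and only if $|M|\eta\asymp|M'|\eta$ for every environment $\eta$ of definable elements.
\end{corollary}
\begin{proof}
A context can bind the variables to definable elements, and pass the hole, or its thunk, to a test. With adequacy, this gives one direction. For the other, use the definable frame. If $\eta\approx\eta'$, then $\eta'$ is definable and $|M|\eta\approx|M|\eta'\doteq|M'|\eta'$. So $M\approx M'$, and Proposition~\ref{prop:compatible} applies.
\end{proof}

\subsection{Soundness}

\emph{From now on, $\approx$ refers to the continuous frame.} Its definition mentions neither definability nor the logic, and the third rule of Definition~\ref{def:approx} is redundant. Call $x$ \emph{proper} if $x\approx x$. Proper elements are continuous. By Proposition~\ref{prop:compatible}, definable maps preserve $\approx$. In particular, definable elements are proper, and $x\approx y$ implies $x\asymp y$.

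\begin{theorem}[Soundness]\label{thm:sound}
For every sound logic and all terms $\Gamma\vdash M,M':X$,
\[
|M|=|M'|\quad\Longrightarrow\quad M\approx M'\quad\Longrightarrow\quad M\cong M'.
\]
If $\LL$ extends $\Leq$, the first implication is strict, even for terms that use only empty theories.
\end{theorem}
\begin{proof}
The implications are Proposition~\ref{prop:compatible}. Strictness is Example~\ref{ex:strict} below.
\end{proof}

Call an operation \emph{finitary} if its parameter type is $\unit$, $\bool$ or $\nat$, and its result type is $\unit$ or $\bool$. The \emph{data types} are $\unit$, $\bool$, the types $A!\Sigma/\E$ where $A$ is a data type and all operations of $\Sigma$ are finitary, and the types $\unit\to C$ where $C$ is a data type. They include $\nat$.

\begin{lemma}\label{lem:data}
At a data type, all elements are definable, $x_n\conv x$ means that $x_n=x$ for almost all $n$, and $\approx$ is equality. Every function between data types is proper.
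\end{lemma}
\begin{proof}
We use induction on the type. At a computation type, each call has a definable parameter and at most two children. So induction on the generation of $|A!\Sigma/\E|$, of $\conv$ and of $\approx$ shows, respectively, that elements are definable, that convergent sequences are eventually equal to their limit, and that related elements are equal. The converses hold because definable elements are proper. The last claim follows from the others.
\end{proof}

\begin{example}\label{ex:strict}
We use a search technique of Escardó~\cite{Escardo}. Let $\Phi:(\nat\to\bool!)\to\bool!$ be a variable. Let $\beta_n(j)$ be true when $n\le j$, and let $\beta_\infty$ be constantly false. Lemma~\ref{lem:programs} lets us define
\[
\alpha(j)=\bigl[\exists n\le j.\ \Phi\beta_n\ne\Phi\beta_{n+1}\bigr],\qquad
\alpha'(0)=\kw{false},\qquad\alpha'(j+1)=\alpha(j).
\]
If there is a least $n$ with $\Phi\beta_n\ne\Phi\beta_{n+1}$, then $\alpha=\beta_n$ and $\alpha'=\beta_{n+1}$. Otherwise $\alpha=\alpha'$. Let $c:\bool!$ check that $\Phi\alpha=\Phi\alpha'$ and $\Phi\beta_0\ne\Phi\beta_\infty$. Then $c$ is true exactly when $\Phi$ is constant on the $\beta_n$ and has the other value at $\beta_\infty$. Such a function exists, so $|c|\ne|\ret\kw{false}|$. But $\beta_n\conv\beta_\infty$ by Lemma~\ref{lem:data}, so no such function is continuous. Hence $c\approx\ret\kw{false}$.
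\end{example}

\section{Full abstraction}\label{sec:full}

In this section, $\LL$ is sound and extends $\Leq$.

\subsection{Tame theories}

Let $\Sigma_\E$ consist of the operations called by the templates of $\E$. We call $\E$ \emph{finitary} if these operations are finitary, and then put
\[
F_\E=|\nat!\Sigma_\E/\E|.
\]
Elements of $F_\E$ are represented by \emph{algebraic terms}: finite trees built from variables $0,1,2,\dots$ and unary or binary symbols $\op_a$ with $a\in|A_\op|$. Such a term has \emph{size at most $n$} if its depth and its numerical parameters are at most $n$. For $C=A!\Sigma/\E$, an algebraic term $s$ in $l$ variables gives a definable map $s:|C|^l\to|C|$. By freeness, terms that are equal in $F_\E$ give equal maps.

\begin{definition}
A finitary theory $\E$ is \emph{separated} if $\asymp$ is equality on $F_\E$. A pair $(\Sigma,\E)$ \emph{has normal forms} if, for every $A$, the quotient map $Q:|A!\Sigma/\emptyset|\to|A!\Sigma/\E|$ has a definable right inverse $N$. It is \emph{tame} if $\E$ is finitary and separated, or if it has normal forms.
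\end{definition}

The map $Q$ is definable by forwarding. The empty theory is separated, as $F_\emptyset=\N$. Separation places no condition on operations outside $\Sigma_\E$.

\begin{definition}
The \emph{regular} types are generated from $\unit$ and $\bool$ by $A\to C$ and by $A!\Sigma/\E$, where $(\Sigma,\E)$ is tame and the types in $\Sigma$ are regular. The \emph{observable} types are the well-formed types generated by
\[
O::=\unit\mid\bool\mid R\to O\mid R\Rightarrow O\mid O!\Sigma/\E,
\]
where $R$ is regular and $(\Sigma,\E)$ is as before.
\end{definition}

Regular types are observable and have definable elements. These classes will constrain only the types in the judgement under study. Subterms and contexts may use any type.

\subsection{Layers}

Let $C=A!\Sigma/\E$ with $\E$ finitary. An \emph{atom} is a formal expression $\ret a$, or $\op(a,k)$ with $\op\notin\Sigma_\E$ and $k:|B_\op|\to|C|$. We also use an atom for the element of $|C|$ it denotes. By Lemma~\ref{lem:quotient}, every element of $|C|$ has the form $s(y_1,\dots,y_l)$ for an algebraic term $s$ and atoms $y_j$. A \emph{probe} is a function $p$ from atoms to $\N$ such that $a\mapsto p(\ret a)$ and all maps $(a,k)\mapsto p(\op(a,k))$ are definable.

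A program cannot in general recover $s$ or the $y_j$. It can, however, apply a probe to all the atoms at once.

\begin{lemma}\label{lem:layer}
For every probe $p$ there is a definable $p^*:|C|\to F_\E$ such that
\[
p^*\bigl(s(y_1,\dots,y_l)\bigr)=s(py_1,\dots,py_l).
\]
\end{lemma}
\begin{proof}
Let $P$ denote $\N\times|C|$ and put $D=P!\Sigma_\E/\E$. Let $J:D\Rightarrow C$ forward $\Sigma_\E$ and send $\ret(j,t)$ to $t$. Let $H:C\Rightarrow D$ forward $\Sigma_\E$, and let its other clauses produce $\ret(py,y)$, where $y=\ret a$ in the return clause, and $y=\op(a,J\circ K)$ in the clause for $\op\notin\Sigma_\E$ with parameter $a$ and continuation $K$. Both handlers are accepted by Lemma~\ref{lem:programs}.

Induction on $t$ gives $J(Ht)=t$. Hence $Hy=\ret(py,y)$ for every atom $y$. Since $H$ commutes with algebraic terms, we obtain $p^*$ by sequencing $H$ with the first projection.
\end{proof}

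\subsection{Finite approximations}

\begin{proposition}\label{prop:approximation}
For every regular type $X$ there are finite maps $\pi_n:|X|\to|X|$ such that $x_n\conv x$ implies $\pi_nx_n\conv x$.
\end{proposition}
\begin{proof}
We use induction on $X$, taking the identity at $\unit$ and $\bool$.

\emph{Function types.} Put $\pi_nf=\pi_n\circ f\circ\pi_n$. This function is finite, hence a definable element. It is determined by the finitely many numbers $p(fa)$, where $a$ is in the range of $\pi_n$ on the domain and $p$ witnesses the finiteness of $\pi_n$ on the codomain. A code for this tuple is definable from $f$, so $f\mapsto\pi_nf$ is finite. If $f_n\conv f$ and $a_n\conv a$, then $\pi_n(f_n(\pi_na_n))\conv fa$ and $fa_n\conv fa$, as required.

\emph{Computation types $C=A!\Sigma/\E$ with $\E$ separated.} For each $n$ we define finite maps $\tau_{n,d}:|C|\to|C|$ by recursion on $d$. Let $\tau_{n,0}$ be constant with a definable value. Given $\tau_{n,d}$, define a map from atoms to $|C|$ by
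\[
\sigma_{n,d}(\ret a)=\ret\pi_na,\qquad
\sigma_{n,d}(\op(a,k))=\op(\pi_na,\ \tau_{n,d}\circ k\circ\pi_n).
\]
As for function types, there are definable $c_0,\dots,c_{m-1}$ and a probe $p$ with values below $m$ such that $\sigma_{n,d}\,y=c_{py}$.

Let $U\subseteq F_\E$ be the finite set of elements represented by terms of size at most $n$ in variables below $m$. By separation, finitely many tests distinguish its elements. So there is a finite map $\rho:F_\E\to F_\E$ with range $U$ that fixes $U$ pointwise: run the tests and return the element of $U$ with the same outcomes, or the variable $0$ if there is none. Put
\[
\tau_{n,d+1}(t)=\bigl(\rho(p^*t)\bigr)(c_0,\dots,c_{m-1}).
\]
This map is finite. By Lemma~\ref{lem:layer}, whenever $s$ has size at most $n$,
\begin{equation}\label{eq:tau}
\tau_{n,d+1}\bigl(s(y_1,\dots,y_l)\bigr)=s(\sigma_{n,d}\,y_1,\dots,\sigma_{n,d}\,y_l).
\end{equation}

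Say that atoms $y_n$ \emph{approach} an atom $y$ if $\sigma_{n,d_n}y_n\conv y$ for every sequence of numbers $d_n$ tending to infinity. We claim that $t_n\conv t$ implies the following.
\begin{itemize}
\item[$(\ast)$] There are an algebraic term $s$ and atoms $y^j_n$ approaching $y^j$ such that $t=s(y^1,\dots,y^l)$, and $t_n=s(y^1_n,\dots,y^l_n)$ for almost all $n$.
\end{itemize}
By~\eqref{eq:tau} and Lemma~\ref{lem:continuity}, property $(\ast)$ implies
\begin{equation}\label{eq:limit}
\tau_{n,d_n}t_n\conv t\qquad\text{whenever $d_n$ tends to infinity.}
\end{equation}
We prove the claim by induction on $t_n\conv t$. It is preserved by finite changes, which leaves three cases.
\begin{enumerate}
\item If $a_n\conv a$, then $\ret a_n$ approaches $\ret a$, and we take $s$ to be a variable.
\item Suppose the rule for $\op\in\Sigma_\E$ was used. By Lemma~\ref{lem:data}, $a_n=a$ for almost all $n$. For each of the one or two $b\in|B_\op|$, the induction hypothesis gives $(\ast)$ for $k_nb$ and $kb$. Apply $\op_a$ to the resulting terms, after renaming their variables apart.
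\item Suppose the rule for $\op\notin\Sigma_\E$ was used, and let $d_n$ tend to infinity. If $b_n\conv b$, then $\pi_nb_n\conv b$. The induction hypothesis gives $(\ast)$ for $k_n(\pi_nb_n)$ and $kb$, so $\tau_{n,d_n}(k_n(\pi_nb_n))\conv kb$ by~\eqref{eq:limit}. The premise also gives $kb_n\conv kb$. Hence $\tau_{n,d_n}\circ k_n\circ\pi_n\conv k$. As $\pi_na_n\conv a$, the atoms $\op(a_n,k_n)$ approach $\op(a,k)$.
\end{enumerate}
By~\eqref{eq:limit}, we can take $\pi_n=\tau_{n,n}$.

\emph{Computation types with normal forms.} The previous case gives maps $\pi'_n$ for $A!\Sigma/\emptyset$. The maps $Q\circ\pi'_n\circ N$ are finite, and $t_n\conv t$ implies $Q\pi'_nNt_n\conv QNt=t$.
\end{proof}

\begin{corollary}[Density]\label{cor:density}
Let $X$ be a regular type or a context of regular types, and let $f,g:|X|\to|Y|$ preserve convergence. If $fx\asymp gx$ for all definable $x$, then $fx\asymp gx$ for all continuous $x$.
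\end{corollary}
\begin{proof}
Each $\pi_nx$ is definable, and $\pi_nx\conv x$. So for any test $\varphi$ and large $n$, we have $\varphi(fx)=\varphi(f(\pi_nx))=\varphi(g(\pi_nx))=\varphi(gx)$.
\end{proof}

\subsection{Completeness}

\begin{proposition}\label{prop:tests}
If $x,x'$ are proper elements of an observable type and $x\asymp x'$, then $x\approx x'$.
\end{proposition}
\begin{proof}
We use induction on the type. The base types are immediate.

\emph{Function and handler types.} If $f\asymp g$, then $fa\asymp ga$ for definable $a$, and by density for all proper $a$. If $a\approx a'$, the induction hypothesis gives $fa\approx ga\approx ga'$. So $f\approx g$.

\emph{Computation types with $\E$ separated.} For an ordinal $\gamma$, let $G_\gamma$ consist of the elements $s(y_1,\dots,y_l)$ in which each atom is either $\ret a$ with $a$ proper, or $\op(a,k)$ with $a,k$ proper and $kb\in\bigcup_{\delta<\gamma}G_\delta$ for all proper $b$. These sets increase with $\gamma$. Induction on the generation of $\approx$ shows that both members of a related pair lie in some $G_\gamma$: for $\op\in\Sigma_\E$ we combine the terms of the children, and for other operations we take a strict upper bound of their ordinals. We prove the statement for $x,x'\in G_\gamma$ by induction on $\gamma$.

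Choose expressions for $x$ and $x'$ that witness membership in $G_\gamma$, and let $y,y'$ be any two of their finitely many atoms. We first show that if all probes agree on $y$ and $y'$, then $y\approx y'$. The two atoms have the same constructor, and their values or parameters satisfy $a\asymp a'$. So $a\approx a'$ by the outer induction. If they have continuations $k,k'$, then $kb\asymp k'b$ for definable $b$, since a probe can apply a test to $kb$. By density, this holds for all proper $b$. Both $kb$ and $k'b$ are then proper and lie in one $G_\delta$ with $\delta<\gamma$, so $kb\approx k'b$. Hence $k\approx k'$ and $y\approx y'$.

Now group these atoms by agreement under all probes, and choose representatives $y_0,\dots,y_{m-1}$. Replace each atom by its representative. Since algebraic terms preserve $\approx$, we obtain
\[
x\approx s(y_0,\dots,y_{m-1}),\qquad x'\approx s'(y_0,\dots,y_{m-1}).
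\]
As $x\asymp x'$, all tests agree on the two right-hand sides. By combining finitely many probes, we find one with $py_j=j$ for all $j<m$. The definable map $p^*$ sends the right-hand sides to $s$ and $s'$, so $s\asymp s'$ in $F_\E$. By separation, $s=s'$ in $F_\E$. Thus the right-hand sides are equal and $x\approx x'$.

\emph{Computation types with normal forms.} The elements $Nx\asymp Nx'$ are proper. The previous case, for the empty theory, gives $Nx\approx Nx'$, and we apply $Q$.
\end{proof}

\begin{theorem}[Full abstraction]\label{thm:full}
Let $\LL$ be a sound logic that extends $\Leq$.
\begin{enumerate}
\item If $\Gamma\vdash M,M':X$, the types in $\Gamma$ are regular and $X$ is observable, then
\[
M\cong M'\quad\Longleftrightarrow\quad M\approx M'.
\]
\item If a finitary theory $\E$ is not separated, this equivalence fails for two closed computations of type $\nat!\Sigma_\E/\E$.
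\end{enumerate}
Hence, for any class of finitary theories that contains $\emptyset$, the relation $\approx$ is fully abstract at all handler-free types over the class if and only if every theory in it is separated.
\end{theorem}
\begin{proof}
(1) One direction is Theorem~\ref{thm:sound}. For the other, suppose $M\cong M'$ and take $\eta\approx\eta'$. By the context lemma and density, $|M|\eta\asymp|M'|\eta$. Both elements are proper by Proposition~\ref{prop:compatible}. So Proposition~\ref{prop:tests} gives $|M|\eta\approx|M'|\eta\approx|M'|\eta'$.

(2) Take distinct $s\asymp s'$ in $F_\E$. They are denoted by closed computations, which are contextually equivalent by the context lemma. By Lemma~\ref{lem:data}, they are not related by $\approx$.
\end{proof}

We also obtain a converse to the original theorem at low orders. Example~\ref{ex:strict} shows that it fails at the next order.

\begin{corollary}
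In the situation of Theorem~\ref{thm:full}(1), suppose that $X$ is a data type and that each type in $\Gamma$ is a data type or a function type between data types. Then $M\cong M'$ if and only if $|M|=|M'|$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:data}, all environments are proper and $\approx$ is equality on $|X|$.
\end{proof}

\section{Examples of theories}\label{sec:examples}

\subsection{Separated theories}

Call a finitary theory \emph{plain} if its value variables have type $\unit$, $\bool$ or $\nat$, its template variables take arguments of type $\unit$ or $\bool$, and the values in its templates are variables, $()$, $\kw{true}$ or $\kw{false}$. Its \emph{word problem} is to decide whether two algebraic terms are equal in $F_\E$. Recall that $F_\E$ is \emph{residually finite} if any two distinct elements remain distinct in some finite quotient.

\begin{proposition}\label{prop:criteria}
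Let $\E$ be plain.
\begin{enumerate}
\item If $F_\E$ is residually finite, then $\E$ is separated in every sound logic that extends $\Lpred$.
\item If the word problem is primitive recursive, then $\E$ is separated in $\Lfull$.
\item If $\E$ is separated in a logic whose well-typed terms are recursively enumerable, then the word problem is decidable.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) A handler must satisfy the equations on the whole of its target, so we first need a type with exactly $m$ elements. Let $D_m$ be the computation type with results in $\unit$, operations $e_1,\dots,e_{m-1}:\unit\to\unit$, and equations $e_j(();\_.z\,())\sim e_j(();\_.z'\,())$. Its \emph{numerals} are $\bar0=\ret()$ and $\bar\jmath=e_j(();\_.\ret())$. Write $\kw{case}\;c\;\kw{of}\;j\Rightarrow c_j$ for handling $c$ with return clause $c_0$ and clauses $e_j(\_;\_)\mapsto c_j$. This handler is accepted by reflexivity, and sends $\bar\jmath$ to $c_j$ by the $\beta$-laws. Induction over $D_m$ and its equations prove
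\begin{equation}\label{eq:cases}
c\equiv\bar0\ \vee\ \dots\ \vee\ c\equiv\overline{m-1}\qquad\text{for every }c:D_m.
\end{equation}

Let $s\ne s'$ in $F_\E$. Choose a surjective homomorphism $\theta$ that distinguishes them, onto an algebra $W$ with carrier $\{0,\dots,m-1\}$. Then $W$ satisfies $\E$. Let $r$ bound the variables and numerical parameters of $s$ and $s'$, and let $\mathit{cap}\,x:D_{r+1}$ denote $\overline{\min(x,r)}$. Define a handler into $D_m$ by
\begin{align*}
\ret x&\mapsto\kw{case}\;\mathit{cap}\,x\;\kw{of}\;a\Rightarrow\overline{\theta(\ret a)},\\
\op(x;k)&\mapsto\kw{case}\;\mathit{cap}\,x\;\kw{of}\;a\Rightarrow
\kw{case}\;k\,\kw{true}\;\kw{of}\;i\Rightarrow
\kw{case}\;k\,\kw{false}\;\kw{of}\;j\Rightarrow\overline{\op_a^W(i,j)}
\end{align*}
for $\op:\nat\to\bool$. For other operations, use a conditional on a boolean parameter, ignore a unit parameter, and call $k$ once if the result type is $\unit$.

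Consider an obligation $T_1^h\equiv T_2^h$. By the $\eta$-laws, we may replace its unit and boolean variables by constants. By~\eqref{eq:cases}, we may assume $\mathit{cap}\,x\equiv\overline{a_x}$ for each numerical variable $x$, and $f\,b\equiv\overline{u_{f,b}}$ for each function variable $f$ and constant $b$. There are finitely many cases. In each of them, induction on the depth of $T$, using plainness and the $\beta$-laws, proves $T^h\equiv\bar w$, where $w$ is the value of $T$ in $W$ under the assignment given by $a_x$ and $u_{f,b}$. As $W$ satisfies $\E$, the two numerals agree, so the handler is accepted. It sends $s$ and $s'$ to $\overline{\theta s}$ and $\overline{\theta s'}$, which a final $\kw{case}$ distinguishes.

(2) If two distinct variables are equal in $F_\E$, it is a singleton. Otherwise, represent each element by the least code of a term for it. These codes form a primitive recursive set, and the $j$-th of them is at most the largest code of the variables $0,\dots,j$. So their increasing enumeration and its inverse are primitive recursive. Along this bijection, $F_\E$ becomes a model of $\E$ on $\N$ with primitive recursive operations and generators. The corresponding handler into $\nat!$ is accepted by $\Lfull$, and it is injective.

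(3) Equality in $F_\E$ is recursively enumerable by equational deduction. So is inequality, since we can enumerate all tests and run them.
\end{proof}

\begin{example}\label{ex:choice}
Each subset of $\{\textsc{comm},\textsc{idem},\textsc{assoc}\}$ has a residually finite $F_\E$. It suffices to consider finitely generated free algebras, which are retracts of $F_\E$. With both \textsc{idem} and \textsc{assoc}, these are finite~\cite{GR}. Without \textsc{idem}, let $\|t\|$ be the number of leaves of $t$. With \textsc{idem} but not \textsc{assoc}, the free algebra consists of the ordered or unordered trees that have no subtree $u\oplus u$, and we count the leaves of these. In both cases $\|t\oplus u\|\ge\max(\|t\|,\|u\|)$. So identifying all $t$ with $\|t\|>n$ gives a finite quotient, and these quotients distinguish all elements.

The theory \textsc{yieldOrder} of~\cite{LP}, with $\nat$ in place of integers, says that calls of $\mathit{yield}:\nat\to\unit$ commute. An element of $F_\E$ is a finite multiset of numbers together with a variable. The variable and each multiplicity, capped at any bound, give finite quotients. So this algebra is residually finite too.
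\end{example}

\subsection{Normal forms}

\begin{example}\label{ex:state}
Let $\Sigma$ contain $\mathit{get}:\unit\to S$ and $\mathit{put}:S\to\unit$, where $S$ may be infinite or higher-order. Omitting unit values, let $\E$ be the theory of state:
\[
\mathit{get}(x.\mathit{put}(x;z))\sim z,\qquad
\mathit{put}(x;\mathit{get}(y.z\,y))\sim\mathit{put}(x;z\,x),\qquad
\mathit{put}(x;\mathit{put}(y;z))\sim\mathit{put}(y;z).
\]
Write $p@s$ for $\kw{let}\;g=p\;\kw{in}\;g\,s$. Define a handler $H$ into $(S\to A!\Sigma/\emptyset)!$ by
\begin{align*}
\ret a&\mapsto\ret(\fun{s}\mathit{put}(s;\ret a)),\\
\mathit{get}(\_;k)&\mapsto\ret(\fun{s}(k\,s)@s),\\
\mathit{put}(x;k)&\mapsto\ret(\fun{s}(k\,())@x),\\
\op(x;k)&\mapsto\ret(\fun{s}\mathit{put}(s;\op(x;y.\mathit{get}(s'.(k\,y)@s')))),
\end{align*}
where $\op$ ranges over the other operations. The last two obligations follow from the $\beta$-laws. The first reduces to $\ret(\fun{s}(f\,())@s)\equiv f\,()$. In $\Lpred$, induction over a pure type lets us replace $f\,()$ by $\ret g$, and the $\beta\eta$-laws finish the proof. Induction on $t$, using the three equations, gives $Q(H\,t\,s)=\mathit{put}(s;t)$. So $Nt=\mathit{get}(s.H\,t\,s)$ satisfies $QNt=t$, and $(\Sigma,\E)$ has normal forms.
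\end{example}

\begin{corollary}
Consider terms that are well typed in $\Lpred$, in a judgement whose types are handler-free and use only the theories of Examples~\ref{ex:choice} and~\ref{ex:state}. In every sound logic that extends $\Lpred$, they are contextually equivalent if and only if they are related by $\approx$. In particular, the contexts of $\Lfull$ distinguish no more of these terms than those of $\Lpred$.
\end{corollary}
\begin{proof}
The types are regular in each such logic, and $\approx$ does not depend on the logic.
\end{proof}

\subsection{Counterexamples}

\begin{example}\label{ex:cl}
Some plain theories are separated in no sound logic. Take a binary operation, written as left-associative juxtaposition, unary operations $\mathsf S$ and $\mathsf K$, and the equations
\[
\mathsf S(z)\sim\mathsf S(z'),\quad\mathsf K(z)\sim\mathsf K(z'),\quad
\mathsf K(z)\,z_1\,z_2\sim z_1,\quad
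\mathsf S(z)\,z_1\,z_2\,z_3\sim z_1\,z_3\,(z_2\,z_3).
\]
Then $F_\E$ consists of the terms of combinatory logic modulo weak equality, in which distinct variables are unequal. By the Scott--Curry theorem, a decidable set of such terms that is closed under weak equality is empty or contains all terms~\cite[Chapter~5]{HS}. Tests can be computed by evaluation, so all tests are constant. By the context lemma, all closed computations of type $\nat!\Sigma_\E/\E$ are contextually equivalent.
\end{example}

\begin{example}\label{ex:miller}
Handlers cannot be allowed as arguments, even for the separated theory $\{\textsc{assoc}\}$. Let $\LL$ extend $\Lpred$. Miller~\cite{Miller} constructed a non-trivial finitely presented group $G$ all of whose non-trivial quotients have undecidable word problem. Fix a finite semigroup presentation of $G$ whose generators $0,\dots,m$ include the identity. Read words as elements of $C=\nat!\{\mathit{choose}\}/\{\textsc{assoc}\}$. For a variable $h:C\Rightarrow\nat!$, let $c:\bool!$ check that $h$ equates the two sides of every defining relation and is not constant on the generators.

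By adequacy, a closed pure computation terminates, so a definable $h$ is denoted by a closed handler expression. By soundness, it is a homomorphism into some semigroup on $\N$. If it passed the check, the images of the words would form a non-trivial quotient of $G$, whose word problem we could decide by running $h$. So $c\cong\ret\kw{false}$ by the context lemma.

However, $G$ is countably infinite, so we may take $\N$ as its carrier. Evaluation in $G$, with the remaining variables sent to the identity, passes the check and is proper by Lemma~\ref{lem:data}. Hence $c\not\approx\ret\kw{false}$. This witness is a homomorphism into a model of the theory, so restricting handler types to such maps would not restore full abstraction.
\end{example}

\section{Conclusion}\label{sec:conclusion}

\subsection{Related work}

\paragraph{Local effect theories}
The calculus, its logics and the relation $\sim$ are due to Lukšič and Pretnar~\cite{LP}, and the handler case of Proposition~\ref{prop:compatible} follows the pattern of their proof. Lukšič's thesis~\cite{Luksic} adds recursion and subtyping, which we do not treat. Kura~\cite{Kura} proves that derivable equations are exactly those valid in all of his categorical models. That result concerns derivability, whereas ours concerns observation. For instance, the equivalence in Example~\ref{ex:strict} is not derivable in any logic whose rules are valid for $\sim$.

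\paragraph{Continuous functionals}
Density theorems go back to Kleene and Kreisel. Sequential convergence at higher types is due to Scarpellini~\cite{Scarpellini}, and finite approximations converging to the identity are a standard tool of that theory~\cite{Normann}. The closest earlier full abstraction result we know is Loader's~\cite{Loader}, for a typed $\lambda$-calculus with strictly positive inductive types. Our result for empty theories is its analogue. The new part is the treatment of types with equations, where every observation must go through a handler that the logic accepts. The decomposition into algebraic terms over atoms comes from the description of sums of theories by Hyland, Plotkin and Power~\cite{HPP}. Proposition~\ref{prop:criteria}(3) is the classical McKinsey argument, with tests in place of finite quotients.

\paragraph{Contextual equivalence}
Context lemmas, and the use of definable finite projections for full abstraction, originate with Milner~\cite{Milner}. For handlers without effect theories, there is a step-indexed logical relation~\cite{BPPS} and, in an untyped setting, a complete normal-form bisimilarity~\cite{BLP}. Kammar, Katsumata and Saville~\cite{KKS} construct fully abstract models of monadic calculi by means of logical relations.

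\subsection{Future work}

\paragraph{Handlers as arguments}
At types that take handlers as arguments, we have soundness and the context lemma, but no complete relation that is independent of definability. Example~\ref{ex:miller} shows that such a relation must disregard some countable models of \textsc{assoc}. It leaves the case of empty theories open.

\paragraph{Further theories and recursion}
For equations between infinitely branching operations, normal forms are sufficient, but we have no exact criterion. With recursion, tests become partial, and both convergence and separation would have to be reconsidered.

\end{document}
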